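\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Scal}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Smooth spectral curves in large genus]{Surface group representations to $\SL(n,\C)$ and smooth spectral curves in large genus}
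\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, and every closed surface whose genus is large relative to $n$, we determine which representations of the fundamental group into $\SL(n,\C)$ have a smooth spectral curve for some complex structure. The answer depends only on the real Zariski closure of the image.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $\Sigma$ of genus $g\ge2$, with fundamental group $\pi$. A semisimple representation $\rho:\pi\to\SL(n,\C)$ and a complex structure on $\Sigma$ determine a Higgs bundle, and with it a spectral curve. Hitchin asked for which $\rho$ the complex structure can be chosen so that this curve is smooth, that is, so that the Higgs bundle avoids the discriminant of the Hitchin fibration. Wentworth and Wolf \cite{WW} showed that for $n=2$ these are exactly the nonelementary representations. They noted that in higher rank there are further obstructions, coming from real forms such as $\SU(p,q)$ with $p\ne q$, and that the theorem of Gallo--Kapovich--Marden \cite{GKM} used in their proof has no known substitute there. The case $n\ge3$ is listed as open in \cite{Sch}, and we know of no later progress on it.

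Here we answer the question in every rank, provided the genus is large. Regard $\SL(n,\C)$ as a real algebraic group, and let $\g_\rho$ be the Lie algebra of the Zariski closure of $\rho(\pi)$.

\begin{theorem}\label{main}
For each $n\ge2$ there is an integer $g_0(n)$ with the following property. If $g\ge g_0(n)$, then a semisimple representation $\rho:\pi\to\SL(n,\C)$ has a smooth spectral curve for some complex structure on $\Sigma$ if and only if $\g_\rho$ is conjugate to one of
\begin{equation}\label{list}
\mathfrak{sl}(n,\C),\ \ \mathfrak{sl}(n,\R),\quad\text{or, if }n=2m,\quad
\mathfrak{sp}(2m,\C),\ \ \mathfrak{sp}(2m,\R),\ \ \mathfrak{su}(m,m).
\end{equation}
The ``only if'' statement holds for every $g\ge2$.
\end{theorem}

We recall the objects involved. Let $\mathcal H=\SL(n,\C)/\SU(n)$ be the space of Hermitian metrics of determinant one on $\C^n$. For a Riemann surface structure $X$ on $\Sigma$, the theorem of Corlette and Donaldson \cite{Cor,Don} gives a $\rho$-equivariant harmonic map $u:\widetilde X\to\mathcal H$. It minimizes energy, and it is unique if $\rho$ is irreducible. View $u$ as a metric on the flat bundle. In a flat frame the form $\Psi=\frac12u^{-1}du$ is self-adjoint, the connection $\nabla=d+\Psi$ is unitary, and $\Phi=\Psi^{1,0}$ is holomorphic. Up to a sign which plays no role, $\Phi$ is the Higgs field. The \emph{spectral curve} is $\{\det(y-\Phi)=0\}$, in the total space of the canonical bundle $K_X$ \cite{Hit}. It can be singular only over zeros of the discriminant of $\Phi$, which is a section of $K_X^{n(n-1)}$.

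Our substitute for \cite{GKM} is a statement about the group $\Aut^+(\pi)$ of orientation preserving automorphisms of $\pi$.

\begin{theorem}\label{orbit}
Let $G$ be the group of real points of a connected, adjoint, $\R$-simple algebraic group, and assume $G$ is noncompact. If $g$ is large in terms of $\dim G$, then for every Zariski dense $\rho:\pi\to G$ the Zariski closure $Z$ of the $\Aut^+(\pi)$-orbit of $\rho$ is an irreducible component of $\Hom(\pi,G_\C)$. Moreover, $Z\to\Hom(\pi_1W,G_\C)$ is dominant for every subsurface $W$ with one boundary circle and genus less than $g$.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item For $n=2$ the list \eqref{list} describes the nonelementary representations, and the theorem of \cite{WW} says that one may take $g_0(2)=2$. For $n=3$ it describes the representations which are dense in the complex Zariski topology and preserve no Hermitian form.
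\item The hypothesis on the genus cannot be dropped. For $g=2$ and every $n\ge4$ there are representations with $\g_\rho=\mathfrak{sl}(n,\C)$ whose spectral curve is always singular (Lemma \ref{genus2}). Our $g_0(n)$ is very large, and we do not settle the question for $n\ge3$ and $g<g_0(n)$.
\item The existence of some Zariski dense orbits is known from \cite{PiX,KPS,Ban}. The point of Theorem \ref{orbit} is that it applies to every Zariski dense $\rho$, as do the results of Previte--Xia \cite{PrX} for $\SU(2)$. In arbitrary rank the closest result is the classification of finite orbits by Landesman--Litt \cite{LL}, which is an input to our proof.
\end{enumerate}
\end{remark}

The plan is as follows. We pinch a pants decomposition along which the holonomy is very large, and arrange that over each pair of pants the rescaled spectral curve tends to a union of $n$ sections meeting in nodes. Near each node, the real part of the period of the vanishing cycle tends to the logarithm of the modulus of a ratio of four minors. If that modulus is not one, the node is smoothed before the limit. This is carried out in Section \ref{sec:pants}. The relation between periods and holonomy is the WKB picture of \cite{GMN,KNPS}, and the estimate behind it is Mochizuki's \cite{Moc}.

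It remains to find such a pants decomposition for a given $\rho$. Most of the requirements are Zariski open, so Theorem \ref{orbit} provides them. That theorem is proved in Section \ref{sec:orbits}. The other requirements concern moduli of eigenvalues, and we obtain them by Dehn twisting in Section \ref{sec:lox}.

\section{Pairs of pants, periods, and harmonic maps}\label{sec:pants}

This section gives a sufficient condition for smoothness, valid in any genus. A matrix is \emph{loxodromic} if its eigenvalues have distinct moduli. For $I\subset\{1,\dots,n\}$ let $M_I$ be the corresponding principal minor of $M$, with $M_\emptyset=1$. Call an invertible matrix $M$ \emph{good} if its principal minors and all entries of $M$ and $M^{-1}$ are nonzero, and
\begin{equation}\label{good}
|M_{I\cup i}\,M_{I\cup j}|\ne|M_I\,M_{I\cup\{i,j\}}|\qquad\text{for all $I$ and all distinct } i,j\notin I .
\end{equation}
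This property is unchanged by multiplication by invertible diagonal matrices on either side.

Let $P=\C\setminus\{0,1\}$. We trivialize flat bundles on $P$ over the complement of the rays $(-\infty,0)$ and $(1,\infty)$. Let $A$ and $B$ be the parallel transports along the counterclockwise loops about $0$ and $1$ based at $1/2$. A sequence of flat $\SL(n,\C)$-bundles on $P$ is \emph{admissible} if, after conjugation,
\[
A_k=M_k\diag(t_1,\dots,t_n),\qquad B_k=\diag(s_1,\dots,s_n)M_k^{-1},
\]
where $t_a,s_a$ depend on $k$, and
\begin{itemize}
\item $M_k\in\SL(n,\C)$ converges to a good matrix $M$;
\item $k^{-1}\log|t_a|\to p_a$ and $k^{-1}\log|s_a|\to q_a$, with $p_1>\dots>p_n$ and $q_1>\dots>q_n$;
\item no three of the points $(p_a,q_a)\in\R^2$ are collinear.
\end{itemize}

\begin{lemma}\label{pants}
Let $\sigma_k:\pi\to\SL(n,\C)$ be semisimple representations. Suppose that $\Sigma$ has a pants decomposition such that the restriction of $(\sigma_k)$ to each pair of pants is admissible, for some oriented identification with $P$. Then for all large $k$ there is a complex structure for which $\sigma_k$ has a smooth spectral curve.
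\end{lemma}

\begin{proof}
Implied constants are independent of $k$, and $\varepsilon>0$ may change from line to line. We may pass to subsequences freely.

\step{1} \emph{The complex structures.}
Each end of $P$ is a half cylinder, with logarithmic polar coordinates $(s,\theta)$. Remove the ends, and join the remaining cores according to the pants decomposition by cylinders of length $L_k$. Call the result $X_k$.

Each exterior power of $A_k$, $B_k$ and $B_kA_k$, suitably rescaled, converges to an operator of rank one and nonzero trace. So these three matrices are loxodromic, and their eigenbases converge to bases. Each of them therefore translates a unique maximal flat of $\mathcal H$, which passes within $O(1)$ of the standard metric $o$. The translation length $\ell$ is $O(k)$.

We build an equivariant comparison map. Send each boundary circle of a core at constant speed to a line in the corresponding flat, starting near $o$. Extend over a fundamental domain of the core by geodesic coning from $o$, with energy $O(k^2)$. On a cylinder, interpolate linearly in the flat. This has energy $L_k\ell^2/2\pi+c_k/L_k$, where $c_k$ does not depend on $L_k$. Choose $L_k$ larger than $k$ and all the $c_k$.

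Any equivariant map satisfies $\int|\partial_\theta u|^2d\theta\ge\ell^2/2\pi$ on each circle of a cylinder. Hence the harmonic map $u=u_k$ has energy $O(k^2)$ on each compact subset of each copy of $P$, and
\begin{equation}\label{neck}
\int_{\text{cylinders}}|\partial_su|^2=O(k^2).
\end{equation}
The energy density is subharmonic in flat coordinates, so $|du|=O(k)$ on compact subsets. From now on we work on one copy of $P$.

\step{2} \emph{We have $d(u(1/2),o)=O(k)$.}
By Step 1, the operator norms of $A_k$ and $B_k$ for the metric $u(1/2)$ are at most $e^{O(k)}$. The same bound then holds for the spectral projections of $B_kA_k$ and $A_kB_k$, which are polynomials in these matrices with coefficients at most $e^{O(k)}$. In terms of the matrix units, the projections are $E_{aa}$ and $M_kE_{aa}M_k^{-1}$. Since
\[
E_{aa}\,M_kE_{11}M_k^{-1}\,E_{bb}=(M_k)_{a1}(M_k^{-1})_{1b}\,E_{ab},
\]
every $E_{ab}$ has norm at most $e^{O(k)}$. This gives the claim.

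\step{3} \emph{Comparison with maps to flats.}
With principal branches, put
\[
U_a(z)=\frac1{2\pi}\bigl(p_a\arg z+q_a\arg(1-z)\bigr).
\]
These harmonic functions are bounded and vanish on $(0,1)$. The forms
\[
\partial U_a=\frac1{4\pi i}\Bigl(\frac{p_a}z+\frac{q_a}{z-1}\Bigr)dz
\]
are single valued on $P$. For $a\ne b$, the form $\partial U_a-\partial U_b$ has exactly one zero $x_{ab}$. It is simple and lies in $(0,1)$. By the condition on collinearity, no three of the forms agree at any point.

For a basis $e$ of determinant one, let $h_e(z)$ be the metric in which the $e_a$ are orthogonal of norm $\exp(kU_a(z))$. This is a harmonic map into a flat. Let $e^+$ be the standard basis, and let $e^-$ be the columns of $M_k$. On the upper and lower half planes $\HH^\pm$ define
\[
F_k=k^{-1}d(u,h_{e^\pm}).
\]
These functions are subharmonic. By Steps 1 and 2 they are bounded and uniformly Lipschitz on compact subsets of $\overline{\HH^\pm}\setminus\{0,1\}$, so we may assume they converge to a function $F$. We claim that $F$ is constant.

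Continuing $h_{e^+}$ across $(-\infty,0)$ replaces $e^+_a$ by $A_ke^+_a=t_ae^-_a$, and $U_a$ by $U_a+p_a$. The result is within $o(k)$ of $h_{e^-}$. Hence $F$ is continuous and subharmonic across this ray. The ray $(1,\infty)$ is handled in the same way, using $B_ke_a^-=s_ae_a^+$.

On $(0,1)$ the maps $h_{e^+}$ and $h_{e^-}$ are a bounded distance apart, so $F$ is continuous there. Near a point of $(0,1)$ other than the $x_{ab}$, renumber the indices so that $U_1>\dots>U_n$ just above the axis. The order is reversed just below it. The principal minors of $M$ are nonzero, so in this numbering $M_k$ is a lower unipotent matrix times an upper triangular one, both factors being convergent. Let $e'$ be the columns of the first factor. Then $e'_a$ is a combination of the $e_b^+$ with $b\ge a$, and also of the $e_b^-$ with $b\le a$. It follows that $h_{e'}$ is within $O(1)$ of $h_{e^+}$ above the axis, and within $O(1)$ of $h_{e^-}$ below it. Thus $F$ is subharmonic near this point too. The points $x_{ab}$ are removable, so $F$ is subharmonic on $P$.

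By \eqref{neck} and the Cauchy--Schwarz inequality, the mean of $F$ over the circle at depth $s$ in an end is $O(1+\sqrt s)$. This mean is convex in $s$, so it is bounded. As $F\ge0$, the mean value inequality shows that $F$ is bounded. So $F$ extends to a subharmonic function on the sphere, and is constant.

\step{4} \emph{The limit of the spectral curves.}
Two harmonic maps $u,h$ to a Hadamard manifold satisfy $\Delta d(u,h)^2\ge2|du-\Pi\,dh|^2$, where $\Pi$ is parallel transport along the connecting geodesic (cf.\ \cite{SY}). For a test function $\chi\ge0$ on $\HH^+$ we get
\[
2\int\chi\,|du-\Pi\,dh_{e^+}|^2\le k^2\int F_k^2\,\Delta\chi=o(k^2).
\]
Now $\Pi$ acts on $\Psi$ by conjugation, and the form $\Psi$ of $h_{e^+}$ is $k\diag(dU_a)$. So the characteristic polynomial of $\Phi/k$ converges to $\prod_a(y-\partial U_a)$ in $L^1_{\rm loc}(\HH^+)$. Its coefficients are holomorphic and locally bounded, so the convergence is locally uniform on $P$.

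By Hurwitz's theorem, $n(n-1)$ zeros of the discriminant converge to the points $x_{ab}$. There are $2g-2$ pairs of pants, so this accounts for all of its zeros on $X_k$. It therefore suffices to prove smoothness over neighborhoods of the $x_{ab}$. Away from these points, label the eigenvalues $\phi_a$ of $\Phi$ so that $\phi_a/k\to\partial U_a$.

\step{5} \emph{Parallel transport.}
On compact subsets of $P\setminus\{x_{ab}\}$, each eigenprojection $Q$ of $\Phi$ satisfies
\begin{equation}\label{decouple}
|Q-Q^*|+|\nabla Q|=O(e^{-\varepsilon k}).
\end{equation}
This is the asymptotic decoupling of \cite[\S2]{Moc}. We recall the argument, since our spectral curves vary with $k$. The projection $Q$ is a polynomial in $\Phi/k$ with bounded coefficients, so
\[
|[\Phi^*,Q]|\gtrsim k\,|[Q^*,Q]|\gtrsim k\,|Q-Q^*| .
\]
Hitchin's equation gives $\partial_z\partial_{\bar z}|Q|^2=|\nabla_zQ|^2+|[\Phi^*,Q]|^2$. Thus the bounded function $f=|Q-Q^*|^2=2|Q|^2-2$ satisfies $\Delta f\gtrsim k^2f$, and it is exponentially small by the maximum principle. The same identity then bounds $\nabla Q$ in $L^2$. Elliptic estimates on discs of radius $1/k$ give \eqref{decouple}.

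Along a fixed path $\gamma$ in this region, choose unit eigenvectors $v_a$ of $\Phi$ which are parallel for the induced connections on the eigenlines. By \eqref{decouple} they are orthonormal up to $O(e^{-\varepsilon k})$, and in this frame flat sections satisfy
\[
\dot w=\bigl(\diag(2\re\phi_a(\dot\gamma))+O(e^{-\varepsilon k})\bigr)w .
\]
Call a set $J$ of indices \emph{dominant} along $\gamma$ if $dU_a(\dot\gamma)>dU_b(\dot\gamma)$ for all $a\in J$, $b\notin J$. In that case Gronwall's inequality shows that parallel transport on $\Lambda^{|J|}$ has matrix
\begin{equation}\label{wkb}
\exp\Bigl(\sum_{a\in J}\int_\gamma2\re\phi_a\Bigr)\bigl(E_{JJ}+O(e^{-\varepsilon k})\bigr),
\end{equation}
where $E_{JJ}$ is the coordinate projection onto $\bigwedge_{a\in J}v_a$.

\step{6} \emph{The bases $e^\pm$ follow the eigenlines.}
Through each point of $\HH^\pm$ passes an ellipse with foci $0$ and $1$. Both $\arg z$ and $\arg(1-z)$ increase along it, so each set $\{1,\dots,r\}$ is dominant. The holonomy of the ellipse is $B_kA_k$ if we start in $\HH^+$, and $A_kB_k$ if we start in $\HH^-$. These have eigenbases $e^+$ and $e^-$. Apply \eqref{wkb} to the ellipse and to its reverse. We find that the attracting and repelling flags of the holonomy are exponentially close to the flags defined by $v_1,\dots,v_n$ and $v_n,\dots,v_1$. Hence $e_a^\pm$ makes an angle $O(e^{-\varepsilon k})$ with the line of $v_a$, uniformly on compact subsets of $\HH^\pm$. For a flat section $e$ we have $d\log|e|=\langle\Psi e,e\rangle/|e|^2$. Therefore
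\begin{equation}\label{dlog}
d\log|e_a^\pm|=2\re\phi_a+o(1)\qquad\text{on compact subsets of }\HH^\pm .
\end{equation}

\step{7} \emph{The period at a node.}
Fix $i<j$, and let $R$ be a small rectangle centered at $x_{ij}$. Let $I$ be the set of $a$ for which the upward derivative of $U_a$ at $x_{ij}$ exceeds that of $U_i$. Orient the vertical sides of $R$ upward. If they are short enough, then $I$ and $I\cup i$ are dominant along the left side, while $I\cup j$ and $I\cup\{i,j\}$ are dominant along the right side.

Suppose $J$ is dominant along a side running from $z^-$ to $z^+$. The coefficient of $\bigwedge_{a\in J}e_a^+$ in $\bigwedge_{a\in J}e_a^-$ is $(M_k)_J$. Computing it instead from \eqref{wkb} and Step 6 gives
\[
\log|M_J|=\sum_{a\in J}\Bigl(\int_{z^-}^{z^+}2\re\phi_a+\log|e^-_a|(z^-)-\log|e_a^+|(z^+)\Bigr)+o(1).
\]
So the summand with $a=i$ tends to $\log|M_{I\cup i}/M_I|$ on the left side, and to $\log|M_{I\cup\{i,j\}}/M_{I\cup j}|$ on the right side. Subtracting, and using \eqref{dlog} on the horizontal sides, we obtain
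\begin{equation}\label{period}
\oint_{\partial R}2\re\phi_i\ \longrightarrow\ \log\left|\frac{M_I\,M_{I\cup\{i,j\}}}{M_{I\cup i}\,M_{I\cup j}}\right|\ne0 .
\end{equation}

Over $R$ the sheets $i$ and $j$ stay away from the others. They form a curve $(y-\alpha)^2=\beta$, where $\alpha,\beta$ are holomorphic and $\beta$ has two zeros in $R$, counted with multiplicity. If $\beta$ had a double zero, then $\phi_i$ would extend holomorphically over $R$, contrary to \eqref{period}. So both zeros are simple, and the curve is smooth.
\end{proof}

\section{Handles and mapping class group orbits}\label{sec:orbits}

We now prove Theorem \ref{orbit}. Producing trivial handles and then sliding them is the method of Dunfield--Thurston \cite[\S6]{DT} for finite target groups. For an infinite group, we find the trivial handles only in a Zariski closure.

Let $W$ be a compact oriented surface with one boundary circle and a base point on it. A \emph{standard basis} of $\pi_1W$ is a system of simple loops $a_1,b_1,a_2,b_2,\dots$, disjoint away from the base point, whose ends occur there in the order: start of $a_1$, start of $b_1$, end of $a_1$, end of $b_1$, start of $a_2$, and so on. A \emph{handle} is a pair $(a_i,b_i)$ from some standard basis. A \emph{piece} is the subsurface carried by several handles of one standard basis. The mapping class group $\Mod(W)$ is transitive on standard bases. Let $\Scal(W)$ be the orbit of $a_1$, which contains all $a_i$ and $b_i$. We use three elementary moves (see \cite{FM} for background).
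\begin{enumerate}
\item[(T1)] Suppose a piece $W'$, a handle $(a,b)$ and a piece $W''$ occur in this order. If $x\in\Scal(W')\cup\{1\}$ and $x'\in\Scal(W'')\cup\{1\}$, then $(xa,bx')$ is a handle, because the ends being joined are adjacent. For the same reason $\Scal(W')\Scal(W'')\subset\Scal(W)$.
\item[(T2)] A Dehn twist along $b_i$ replaces $a_i$ by $a_ib_i$ and fixes the other generators.
\item[(T3)] Let $w$ be a word in the handles preceding $(a,b)$, and let $\langle\!\langle b\rangle\!\rangle$ be the normal closure of $b$. There is a mapping class $f_w$ which conjugates $b$ by an element of $\langle\!\langle b\rangle\!\rangle$ and which, modulo $\langle\!\langle b\rangle\!\rangle$, replaces $a$ by $wa$ and fixes the other generators. To obtain it, cut along $b$ and push one of the new boundary circles along $w$.
\end{enumerate}
We apply this language to $\Sigma$ by removing a disc.

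We need the theorem of Landesman and Litt \cite[Theorem 1.2.1]{LL}: \emph{if $W$ has genus $h$, and the conjugacy class of a representation $\pi_1W\to\GL(r,\C)$ with $r<\sqrt{h+1}$ has finite $\Mod(W)$-orbit, then the representation has finite image.}

\begin{lemma}\label{trivial}
For every $N$ there is $h(N)$ with the following property. If $W$ has genus at least $h(N)$ and $\sigma:\pi_1W\to\GL(N,\C)$ is any representation, then $(1,1)$ lies in the Zariski closure of the set of pairs $(\sigma(a),\sigma(b))$, where $(a,b)$ runs over the handles of $W$.
\end{lemma}

\begin{proof}
By the closure of a piece we mean the Zariski closure of the image of its fundamental group.

\step{1} \emph{For every $k$ there is $f(k)\ge k$, depending only on $k$ and $N$, such that a piece of genus $f(k)$ with closure $K$ contains a piece of genus $k$ mapping into $K^0$.}
The group $K/K^0$ is a quotient of a finite subgroup of $K$ \cite{BS}. By Jordan's theorem, it has an abelian normal subgroup with at most $N$ generators and index at most some $J=J(N)$.

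Consider the quotient by this subgroup. Given $J$ handles, two of the products $1,a_1,a_1a_2,\dots,a_1\cdots a_J$ have the same image. So an element of $\Scal$ has trivial image, and after a change of basis it is $b_1$. Given $J$ handles whose $b$'s have trivial image, the same argument and (T1) give a handle $(a_{i+1}\cdots a_j,b_j)$ with trivial image. In this way we get a piece of genus $k+N$ mapping into the abelian subgroup. The induced map on $H_1$ lifts to $\Z^N$, and after a symplectic change of basis it vanishes on all but $N$ handles.

\step{2} Put $k_0=N^4+4$, $k_{d+1}=f((2N^4+1)k_d)$, and $h(N)=k_{N^2+1}$. Let $d\ge0$ be least such that some piece of genus $k_{d+1}$ has closure of dimension at most $d$. Then $d\le N^2$. By Step 1 there are consecutive pieces $W_1,\dots,W_{2N^4+1}$ of genus $k_d$ which map into a connected group $K$ with $\dim K\le d$. If $d=0$ we are done. Otherwise the minimality of $d$ shows that $\dim K=d$ and that every $W_i$ has closure $K$.

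\step{3} Let $D_j$ be the Zariski closure of $\sigma(\Scal(W_1)\cdots\Scal(W_j))$, with $D_0=\{1\}$. \emph{We claim that $\dim D_{j+d}>\dim D_j$ unless $D_j=K$.}

Suppose not. For $0\le i\le d$, let $\mathcal P_i$ be the set of components of $D_{j+i}$ of maximal dimension. Let $H_i$ be the identity component of the subgroup of $K$ fixing every member of $\mathcal P_i$ under right translation. Then $\dim H_0<d$. Right translation by any $x\in\sigma(\Scal(W_{j+i+1}))$ maps $\mathcal P_i$ into $\mathcal P_{i+1}$, so $H_{i+1}\subset x^{-1}H_ix$. For some $i<d$ the dimensions agree, and then $H_{i+1}=x^{-1}H_ix$ for all such $x$.

Thus all quotients $x'x^{-1}$ of two such elements normalize $H_i$. These quotients generate $\sigma(\pi_1W_{j+i+1})$, since $a_1=(a_1a_2)a_2^{-1}$ in a standard basis of this piece. So $H_i$ is normal in $K$.

There are only finitely many maps $\mathcal P_i\to\mathcal P_{i+1}$, so the elements $x$ have finitely many images in $K/H_i$. Hence the representation $\pi_1W_{j+i+1}\to K/H_i$ has a finite mapping class group orbit. The nontrivial connected group $K/H_i$ has a nontrivial representation of dimension at most $\max(2,d)$: use the adjoint representation or, if the group is abelian, a one-dimensional quotient. The composite has infinite image and finite orbit. As $\max(2,d)<\sqrt{k_0+1}$, this contradicts the theorem of Landesman and Litt.

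\step{4} By Step 3, $D_{N^4}=K$. The same argument applies to the last $N^4$ pieces. Apply (T1) to a handle of the middle piece. The resulting handles have images dense in $K\times K$, which contains $(1,1)$.
\end{proof}

Next we recall the effect of a Dehn twist $\tau$ along a simple closed curve $c$. The representation $\sigma\circ\tau^l$ is a polynomial function of $\sigma(c)^{\pm l}$. So $l\mapsto\sigma\circ\tau^l$ extends to a morphism on the Zariski closure of $\langle\sigma(c)\rangle$, which we call the \emph{twist family}. Its derivative at the identity sends $\zeta$ to a cocycle Poincar\'e dual to the twisted cycle $c\otimes\zeta$ \cite{Gol86}.

For the rest of this section $G$ is as in Theorem \ref{orbit}, and cocycles take values in $\g_\C$. Let $\z(x)\subset\g_\C$ be the centralizer of $x\in G_\C$. Orthogonality refers to the Killing form. A vector orthogonal to $\z(x)$ for a Zariski dense set of $x$ is orthogonal to all Cartan subalgebras, and so is zero.

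\begin{lemma}\label{span}
Let $Y$ have genus two and one boundary circle. For $\sigma$ in a nonempty Zariski open subset of $\Hom(\pi_1Y,G_\C)$, the cycles $c\otimes\z(\sigma(c))$ with $c\in\Scal(Y)$ span $H_1(Y,\g_\C)$.
\end{lemma}

\begin{proof}
By semicontinuity it suffices to find one Zariski dense $\sigma$ for which those $c$ with $\sigma(c)$ regular semisimple already give a spanning set. Take $\sigma$ Zariski dense on the first handle and trivial on the second handle $(a,b)$. Let $\xi$ be a cocycle with $\xi(c)\perp\z(\sigma(c))$ for all such $c$. We must show that $\xi$ is a coboundary.

Let $w$ be a word in the first handle with $\sigma(w)$ regular semisimple. By (T2) and (T3), the loop $c=f_w(ab^l)$ lies in $\Scal(Y)$ and satisfies $\sigma(c)=\sigma(w)$. The condition for this loop reads
\[
\xi(w)+\xi(a)+l\,\xi(b)\perp\z(\sigma(w)).
\]
Varying $l$ and $w$ gives $\xi(b)=0$. Let $K$ be the Zariski closure in $\g_\C\rtimes G_\C$ of the group of all pairs $(\xi(w),\sigma(w))$. Every $(\zeta,x)\in K$ with $x$ regular semisimple satisfies $\zeta+\xi(a)\perp\z(x)$. Hence $K\cap\g_\C=0$, and $K$ is the graph of an algebraic cocycle on $G_\C$. Such a cocycle is a coboundary. After subtracting it we have $\xi(w)=0$ for all $w$, and then $\xi(a)=0$.
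\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
The components of $Z$ are permuted transitively by $\Aut^+(\pi)$. Each is invariant under conjugation by $G_\C$, because $\rho$ is Zariski dense.

\step{1} \emph{Some piece $W_0$, of genus bounded in terms of $\dim G$, has Zariski dense image.}
The group $\rho(\pi)$ fixes no point of the symmetric space of $G$. By Helly's theorem for Hadamard manifolds, some set of at most $\dim G+1$ standard generators has no common fixed point, and so generates an infinite group. Add at most $(\dim G)^2$ more generators, so that the adjoint images generate the same associative algebra as $\Ad G$. The Lie algebra of the Zariski closure is now a nonzero ideal, hence all of $\g$. Let $W_0$ consist of the handles used.

\step{2} Choose a standard basis beginning with $W_0$, followed by six pieces of genus $h(\dim G)$. Restrict all points of the orbit to $W_0$ and the next six handles, and take the Zariski closure. By Lemma \ref{trivial}, this closure contains the representation equal to $\rho$ on $W_0$ and trivial on the six handles. By (T3) we can then give arbitrary values in $G_\C$ to the six loops $a_i$, without leaving the closure. Applying (T1) to the first three and the last three of these handles produces two handles with arbitrary values. So some component $Z_0$ of $Z$ dominates $\Hom(\pi_1Y,G_\C)$, where $Y$ consists of the first two handles of a standard basis.

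\step{3} Let $\sigma$ be a very general point of $Z_0$. Then $Z$ is smooth at $\sigma$, Lemma \ref{span} applies to $\sigma|_Y$, and every handle of $Y$ has finite centralizer. Moreover, whenever evaluation at a loop $c$ is dominant on $Z_0$, the element $\sigma(c)$ generates a Zariski dense subgroup of a maximal torus. If such a loop is simple, $T_\sigma Z$ contains the duals of $c\otimes\z(\sigma(c))$.

Consider the Zariski closure of the $\Mod(Y)$-orbit of $\sigma$. It is smooth at $\sigma$, since its singular locus is invariant, closed and proper. By Lemma \ref{span} and the duality $H_1(Y,\g_\C)\cong H^1(Y,\partial Y;\g_\C)$, its tangent space contains every cocycle vanishing on the generators outside $Y$. Such cocycles take arbitrary values on any given $y\in\Scal(Y)$. Indeed, the commutator map is a submersion at pairs with finite centralizer \cite{Gol84}, so the relation can be corrected in a handle of $Y$ disjoint from $y$. It follows that $\sigma(\Scal(Y))$ is Zariski dense in $G_\C$. It also follows that evaluation at the simple loop $yx$ is dominant on $Z_0$, for each standard generator $x$ outside $Y$.

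Now let $\xi$ be a cocycle on $\pi$ orthogonal to $T_\sigma Z$ under the cup product. By Lemma \ref{span}, we may subtract a coboundary so that $\xi$ vanishes on $\pi_1Y$. The condition $\xi(yx)\perp\z(\sigma(yx))$ then says that $\xi(x)\perp\z(\sigma(x)\sigma(y))$ for all $y\in\Scal(Y)$. So $\xi(x)=0$ for every $x$, and $\xi=0$. Thus $T_\sigma Z$ is the full space of cocycles, and $Z_0$ is a component of $\Hom(\pi,G_\C)$.

\step{4} By the same property of the commutator map, $Z_0$ dominates $\Hom(\pi_1W,G_\C)$ whenever $W$ has one boundary circle and is disjoint from a handle with finite centralizer at $\sigma$. Starting from the handles of $Y$, we see that all handles of our standard basis have finite centralizer. Each Lickorish generator of the mapping class group is the twist along a nonseparating curve $c$ missing one of these handles. So evaluation at $c$ is dominant, and the twist family is parametrized by a torus. Being irreducible, this family lies in $Z_0$. Hence the generators preserve $Z_0$, and $Z=Z_0$. By symmetry every handle has finite centralizer at a general point of $Z$, and the last assertion of the theorem follows.
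\end{proof}

\section{Dehn twists and loxodromic curves}\label{sec:lox}

Assume now that $g$ is large and that $\g=\g_\rho$ is on the list \eqref{list}. Let $G$ be the normalizer of $\g$ in $\mathsf{PGL}(n,\C)$. It satisfies the hypotheses of Theorem \ref{orbit}, it has at most two components, and $\rho$ projects to a Zariski dense subgroup. Let $\Ocal\subset Z$ be the orbit of the projected representation. We use matrix representatives with determinant of modulus one. We write $\lambda_1(x)\ge\dots\ge\lambda_n(x)$ for the logarithms of the moduli of the eigenvalues of $x$, and put $\omega_r=\lambda_1+\dots+\lambda_r$.

Take the defining forms in \eqref{list} to be antidiagonal. Then the real diagonal matrices in $\g$ form a Cartan subspace $\mathfrak a$. It is defined by $\sum\lambda_a=0$ in the first two cases, and by $\lambda_{n+1-a}=-\lambda_a$ in the others. Every loxodromic element is conjugate in $G$ to a diagonal matrix with decreasing moduli. By inspection:
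\begin{enumerate}
\item[(G1)] no three of the coordinates $\lambda_a\in\mathfrak a^*$ are collinear;
\item[(G2)] $\g$ contains a Hermitian matrix $\Theta$ with no zero entry off the diagonal.
\end{enumerate}

We use three general facts.
\begin{enumerate}
\item[(F1)] A semialgebraic subset of $G^j$ with empty interior lies in a proper subvariety. Take $j$ loops belonging to a free basis of a subsurface as in Theorem \ref{orbit}. Then their values avoid the subset for all $\sigma\in\Ocal$ in some nonempty Zariski open subset of $Z$. We call such a condition \emph{generic}.
\item[(F2)] Ratios of eigenvalues of elements of $\rho(\pi)$ have bounded degree over a fixed finitely generated field. So roots of unity which are monomials in these ratios, for a single element, have bounded order. Excluding them imposes only finitely many conditions.
\item[(F3)] Let $\Omega\subset Z$ be Zariski open, let $\sigma\in\Omega$, and let $\tau$ be a Dehn twist. Then $\sigma\circ\tau^l\in\Omega$ for all large multiples $l$ of some positive integer. Indeed, the values of a regular function at $\sigma\circ\tau^l$ form a linear recurrence, and the Skolem--Mahler--Lech theorem applies.
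\end{enumerate}

\begin{lemma}\label{lox}
For each nonseparating simple closed curve, the set of $\sigma\in\Ocal$ which send it to a loxodromic element is Zariski dense in $Z$.
\end{lemma}

\begin{proof}
If $\g$ is complex, the condition is generic. So assume $\g$ is a real form. Let $\Ocal'\subset\Ocal$ consist of the representations which map the first $g-1$ handles into the identity component of $G$. It is nonempty and invariant under a subgroup of finite index, hence dense in the irreducible variety $Z$. On these handles we may use representatives in $\SL(n,\R)$, $\Sp(2m,\R)$ or $\SU(m,m)$.

Put $\nu=2\dim G$, $c=b_{\nu+1}$ and $x=a_1\cdots a_{\nu+1}$. Let $j$ be the largest integer such that $\sigma(c)$ has at least $j$ distinct eigenvalue moduli for a dense set of $\sigma\in\Ocal'$. Since $x$ and $c$ are related by a mapping class preserving $\Ocal'$, the same $j$ is obtained from $x$. Suppose $j<n$. Let $\Omega\subset Z$ be nonempty and Zariski open, and choose a generic $\sigma\in\Ocal'\cap\Omega$ for which $\sigma(c)$ has at least $j$ moduli. We will find a point of $\Ocal'\cap\Omega$ at which $x$ has more than $j$ moduli, a contradiction.

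\step{1} A \emph{block} is the sum of the eigenspaces of $\sigma(c)$ with a given modulus. By genericity, $\sigma(c)$ has simple spectrum, and a block $E$ with $\dim E>1$ is of one of two kinds.
\begin{enumerate}
\item[(a)] It corresponds to one pair of complex conjugate eigenvalues, and the stabilizer of the blocks acts on $E$ through $L=\GL(2,\R)$, up to scalars. Let $\mu$ be the ratio of the two eigenvalues.
\item[(b)] It is the block of modulus one in the symplectic or unitary case. It carries an invariant Hermitian form of signature $(r,r)$, and the stabilizer acts through $L=\Sp(2r,\R)$ or $\mathsf U(r,r)$, up to scalars. Let $\mu$ be the product of the eigenvalues on positive eigenlines, divided by the product of those on negative ones.
\end{enumerate}
By (F2) we may assume that $\mu$ is not a root of unity. Let $c_E$ be the restriction of $\sigma(c)$ to $E$, divided by the common modulus. Then the compact closure of $\langle c_E\rangle$ contains a circle subgroup $C$ along which $\mu$ has nonzero degree.

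\step{2} \emph{For $\ell\in L$ outside a proper subvariety, some element of $\ell C$ has two eigenvalues of different moduli.}
In case (a), identify $\R^2$ with $\C$ so that $C$ is the rotation group, and write $\ell(z)=\alpha z+\beta\bar z$. Some element of $\ell C$ has eigenvalues $|\alpha|\pm|\beta|$. So it suffices that $\alpha\beta\ne0$.

In case (b) we use an argument from Krein's stability theory. Suppose that all elements of $\ell C$ have their spectrum on the unit circle. Along a loop of elements with simple unimodular spectrum, the eigenvalues keep their cyclic order. They therefore all wind equally, and $\mu$ has degree zero. On the other hand, the space of maximal positive subspaces is contractible. So this degree is the image of the class of the loop under the difference map $\pi_1\mathsf U(r,r)=\Z^2\to\Z$. As $\ell C$ is homotopic to $C$, some $\ell t_0\in\ell C$ has a repeated eigenvalue.

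Consider the regular class function $\mathfrak d=\prod_\alpha(\alpha-1)$, the product being over the roots of $L_\C$. It is nonnegative on $\ell C$ and vanishes at $\ell t_0$, so it has a multiple zero there. Now $\mathfrak d$ is a reduced equation: this holds on the adjoint quotient, and the quotient map is a submersion outside codimension three \cite{Ste}. By Kleiman's theorem \cite{Kle}, a general translate of the curve $C_\C$ meets $\{\mathfrak d=0\}$ transversally at smooth points. So $\ell$ lies in a proper subvariety.

\step{3} \emph{Keeping $\sigma(c)$ fixed and staying in $\Ocal'\cap\Omega$, we can move $\sigma(x)$ off any given proper subvariety of $G_\C$.}
Twisting $l_i$ times along $b_i$, for $i\le\nu$, replaces $\sigma(x)$ by $\beta_1^{l_1}\cdots\beta_\nu^{l_\nu}\sigma(x)$, where $\beta_i$ is the conjugate of $\sigma(b_i)$ by $\sigma(a_1\cdots a_i)$. By genericity and (F2), each $\Ad\beta_i$ is semisimple, no ratio of two of its distinct eigenvalues is a root of unity, and any two consecutive $\Ad\beta_i$ generate $\operatorname{End}\g_\C$. The last property then passes to their powers.

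Let $T_i$ be the identity component of the Zariski closure of $\langle\beta_i\rangle$. The Lie algebra of the group generated by $T_i$ and $T_{i+1}$ is a nonzero ideal, so this group is $G_\C$. Hence the dimension of $T_1\cdots T_i$ grows at least once in every two steps until it is maximal, and $T_1\cdots T_\nu$ is dense. The combined twist family over $\prod T_i$ is irreducible and meets $\Omega$, and actual Dehn twists are dense in it. This proves the claim.

\step{4} By Step 3 we may assume that $\sigma(x)$ has a Gauss decomposition with respect to the blocks, ordered by decreasing modulus. Let $\ell_E$ be the component in $E$ of its block diagonal factor. As $l\to\infty$, the eigenvalues of $\sigma(x)\sigma(c)^l$ separate into groups indexed by the blocks. After rescaling, the group for $E$ approaches the spectrum of $\ell_Ec_E^l$.

If $\sigma(c)$ is loxodromic, this gives $n>j$ moduli. Otherwise choose a block with $\dim E>1$. The map $\sigma(x)\mapsto\ell_E$ is dominant modulo scalars, so we may also assume that Step 2 applies to $\ell_E$. For the exponents $l$ allowed by (F3), the powers $c_E^l$ accumulate at every point of $C$. So for one of these exponents $\sigma(x)\sigma(c)^l$ has more moduli than $\sigma(c)$, as required.
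\end{proof}

\begin{lemma}\label{pair}
Let $\delta,\delta'$ be disjoint oriented simple closed curves with connected complement. For a Zariski dense set of $\sigma\in\Ocal$, both curves have loxodromic image, and no three of the points $\bigl(\lambda_a(\sigma(\delta)),\lambda_a(\sigma(\delta'))\bigr)$ are collinear.
\end{lemma}

\begin{proof}
All such pairs of curves are related by mapping classes, so we may change the pair during the proof. Take a generic $\sigma$ with $\sigma(b_2)$ loxodromic. In an ordered eigenbasis of $\sigma(b_2)$, the leading principal minors of $\sigma(a_2)$ and $\sigma(a_1a_2)$ are nonzero. So a large twist along $b_2$ makes both $a_2$ and $a_1a_2$ loxodromic. By Lemma \ref{lox} and (F3), both curves of a pair are therefore loxodromic on a dense subset of $\Ocal$.

Now take a generic $\sigma$, in a given nonempty Zariski open set, with $\sigma(b_1)$ and $\sigma(b_2)$ loxodromic. We twist along $b_1$ and consider the pair $(a_1,b_2)$. Conjugate so that $c=\sigma(b_1)=\diag(c_1,\dots,c_n)$ has decreasing moduli, and put $x=\sigma(a_1)$. The element $\sigma(b_2)$ is unchanged by the twist. By (G1), what we need is that finitely many fixed nonzero linear forms $\varphi$ on $\mathfrak a$ do not vanish at $\lambda(xc^l)$. Write $\varphi=\sum\varphi_r\omega_r$, where $1\le r\le\dim\mathfrak a$.

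Put $\eta_r=c_{r+1}/c_r$, $I=\{1,\dots,r\}$ and $J=\{1,\dots,r-1,r+1\}$. Put $\kappa_r=x_{IJ}x_{JI}/x_{II}^2$, where the factors are minors of $x$. The two largest eigenvalues of $\Lambda^rc$ are indexed by $I$ and $J$. So first order perturbation of the top eigenvalue of $\Lambda^r(xc^l)$ gives
\begin{equation}\label{expand}
\omega_r(xc^l)=l\,\omega_r(c)+\log|x_{II}|+\re(\kappa_r\eta_r^l)+o(|\eta_r|^l).
\end{equation}
For $x=\exp(\varepsilon\Theta)$ we have $\kappa_r=\varepsilon^2|\Theta_{r,r+1}|^2+O(\varepsilon^3)$. Hence it is a generic condition that the leading principal minors of $x$ are nonzero, that $\re\kappa_r\ne0$, and that the $|\eta_r|$ are distinct for $r\le\dim\mathfrak a$.

Let $l\to\infty$ through exponents allowed by (F3), in such a way that $(\eta_r/|\eta_r|)^l\to1$ for all $r$. Then $xc^l$ is eventually loxodromic, and \eqref{expand} gives
\[
\varphi(\lambda(xc^l))=C_1l+C_0+\sum_r\varphi_r\bigl(\re\kappa_r+o(1)\bigr)|\eta_r|^l
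\]
for some constants $C_0,C_1$. The terms on the right have different orders of magnitude and are not all zero. So the sum is nonzero for large $l$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
In Steps 1--3 we assume that $g$ is large and that $\g_\rho$ is on the list \eqref{list}, and we keep the notation of Section \ref{sec:lox}.

\step{1} Build $\Sigma$ from $2g-2$ copies $P_1,P_1',\dots,P_{g-1},P_{g-1}'$ of $P$, arranged cyclically. Glue $P_i$ to $P_i'$ at the ends $0$ and $1$, and glue $P_i'$ to $P_{i+1}$ at the end $\infty$. Do this so that the rays $(-\infty,0)$ join up to a closed curve $\delta$, and the rays $(1,\infty)$ to a closed curve $\delta'$. These curves are disjoint, and their complement is connected. Orient both in the direction of the cycle.

For $\sigma\in\Ocal$, let $\sigma_k$ be obtained by $k$ right Dehn twists along both $\delta$ and $\delta'$. On each pair of pants we then have
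\[
A_k=AD^k,\qquad B_k=BD'^k .
\]
Here $D,D'$ are conjugate to $\sigma(\delta)^{\epsilon},\sigma(\delta')^{\epsilon}$, with the same sign $\epsilon=\pm1$ for both. A neighborhood of the union of the pants with $\delta\cup\delta'$ has genus two and one boundary circle, and $A,B,D,D'$ are the holonomies of a free basis of its fundamental group. So (F1) applies to these four elements.

\step{2} For loxodromic $D\in G$, let $\mathcal F^+(D)$ and $\mathcal F^-(D)$ be its attracting and repelling flags. They lie in the $G$-orbit of the standard flag. Transverse pairs of such flags form a single $G$-orbit, which is open and dense, and a transverse pair determines an ordered basis up to scaling. Consider the two pairs
\[
\bigl(B\mathcal F^+(D'),\,\mathcal F^-(D)\bigr),\qquad\bigl(A\mathcal F^+(D),\,\mathcal F^-(D')\bigr).
\]
We require that both be transverse, with associated bases $e^+$ and $e^-$, and that the matrix $M$ expressing $e^-$ in terms of $e^+$ be good.

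This condition is generic. Indeed, it is semialgebraic, and the map from $(A,B,D,D')$ to the four flags is open. So it suffices to show that good matrices are dense in $G$. Goodness is a real Zariski open condition, and so one example is enough. For $M=\exp(\varepsilon\Theta)$, expansion to second order gives
\[
\frac{M_{I\cup i}\,M_{I\cup j}}{M_I\,M_{I\cup\{i,j\}}}=1+\varepsilon^2|\Theta_{ij}|^2+O(\varepsilon^3).
\]
By (G2), this matrix is good for small $\varepsilon\ne0$.

\step{3} Choose $\sigma\in\Ocal$ as in Lemma \ref{pair} so that the condition of Step 2 holds on every pair of pants. On each exterior power, the rescaled powers of $D$ and $D'$ converge to projections of rank one. By the two transversality conditions, $B_kA_k$ and $A_kB_k$ are loxodromic for large $k$, with eigenbases converging to $e^+$ and $e^-$. The matrix $A_k$ carries the first eigenbasis to multiples $t_a$ of the second, and $B_k$ carries the second to multiples $s_a$ of the first. By transversality again,
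\[
\log|t_1\cdots t_r|=k\,\omega_r(D)+O(1),\qquad\log|s_1\cdots s_r|=k\,\omega_r(D')+O(1).
\]
So the sequence is admissible, with $p=\lambda(D)$ and $q=\lambda(D')$. The condition on collinearity does not depend on the sign $\epsilon$, because $\lambda_a(D^{-1})=-\lambda_{n+1-a}(D)$.

Each $\sigma_k$ lifts to a representation $\rho\circ f_k$ with $f_k\in\Aut^+(\pi)$. By Lemma \ref{pants}, for large $k$ this representation has a smooth spectral curve for some complex structure. Changing the marking by $f_k$ gives the required complex structure for $\rho$.

\step{4} For the converse, let $g\ge2$, and suppose that $\rho$ has a smooth spectral curve on $X$. Smoothness persists on finite unramified covers, so we may assume that $\rho$ maps into the identity component of its real Zariski closure. The characteristic polynomial of $\Phi$ does not factor. For otherwise the resultant of two factors, a section of a positive power of $K_X$, would vanish somewhere and give a singular point. Hence $\rho$ is irreducible. Its complex Zariski closure $H$ is therefore connected and semisimple, with Lie algebra $\h=\g_\rho+i\g_\rho$.

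The harmonic map takes values in the symmetric space of the real Zariski closure. So in suitable frames $\Phi$ takes values in $\mathfrak p+i\mathfrak p$, where $\g_\rho=\mathfrak k\oplus\mathfrak p$ is a Cartan decomposition. Neither the discriminant nor the determinant of $\Phi$ vanishes identically. Hence the weights on $\C^n$ of a Cartan subspace of $\mathfrak p$ are distinct and nonzero. In particular, the weights of a Cartan subalgebra $\mathfrak t\subset\h$ have multiplicity one.

\step{5} \emph{Any two weights $\mu\ne\mu'$ of $\mathfrak t$ differ by a root.}
Let $d_i$ be the degrees of the basic invariants of $\h$. Each point of $\bigoplus H^0(K_X^{d_i})$ defines a spectral curve of degree $n$. One of these curves is smooth, so the general one is. The product of the Weyl translates of $\mu-\mu'$ gives a section of a positive power of $K_X$, which vanishes at some point $x$.

The bundles $K_X^{d_i}$ are base point free, so a general section avoids any given locus of codimension two. Its value at $x$ is therefore represented by some $\xi\in\ker(\mu-\mu')$ which lies on no root hyperplane, except possibly $\ker(\mu-\mu')$ itself. The local monodromy of the sheets at $x$ lies in the stabilizer of $\xi$ in the Weyl group. By smoothness it is transitive on the sheets through $(x,\mu(\xi))$. So the stabilizer is generated by a reflection in a root $\alpha$ which exchanges $\mu$ and $\mu'$, and their $\alpha$-string contains no other weight. Thus $\mu-\mu'=\pm\alpha$.

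\step{6} By Step 5, a highest weight vector $v$ satisfies $\h v=\C^n$. So the closed orbit of $H$ in $\C P^{n-1}$ is open, and $H$ is transitive. A connected subgroup of $\SL(n,\C)$ which is complex semisimple and transitive on $\C P^{n-1}$ is $\SL(n,\C)$ or a conjugate of $\Sp(2m,\C)$ \cite{Oni}.

Since $\g_\rho\cap i\g_\rho$ is an ideal of $\h$, the algebra $\g_\rho$ is $\h$ or a real form of $\h$. The real forms missing from \eqref{list} are $\mathfrak{sl}(m,\HH)$, $\mathfrak{sp}(p,q)$, and $\mathfrak{su}(p,q)$ with $p\ne q$. The first two have repeated weights on a Cartan subspace, and the third has a zero weight. All three are excluded by Step 4.
\end{proof}

It remains to give the examples which show that some hypothesis on the genus is needed.

\begin{lemma}\label{genus2}
If $g=2$ and $n\ge4$, there is a representation with $\g_\rho=\mathfrak{sl}(n,\C)$ whose spectral curve is singular for every complex structure.
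\end{lemma}

\begin{proof}
The group $\pi$ has index two in the orbifold group $\langle r_1,\dots,r_6\mid r_i^2,\ r_1\cdots r_6\rangle$ of the hyperelliptic quotient. Write $a'=n+1-a$, and let $\mathfrak t$ be the space of complex diagonal matrices with $\xi_{a'}=-\xi_a$. Let $R'$ be the permutation matrix of $a\mapsto a'$. Let $R''$ be an involution such that $R'R''$ is a very general element of $\exp\mathfrak t$. Let $R=1-2v\otimes f$, with $f(v)=1$, be a general reflection. Send $r_1,\dots,r_6$ to $R,R,R',R',R'',R''$ and restrict to $\pi$. Tensor with a character of finite order to make the determinant one, which does not change the spectral curve. Call the result $\rho$.

The complex Lie algebra $\g_\rho\cap i\g_\rho$ contains $\mathfrak t$ and $R\mathfrak tR$. For $\xi\in\mathfrak t$ and $a\ne b$,
\[
(R\xi R)_{ab}=v_af_b\bigl(4f(\xi v)-2\xi_a-2\xi_b\bigr).
\]
The nonzero weight spaces of $\mathfrak t$ in $\mathfrak{sl}(n,\C)$ are spanned by the pairs $E_{ab},E_{b'a'}$. If $b=a'$ these coincide, and the entry above is a nonzero form in $\xi$. If $b\ne a'$, the two forms $4f(\xi v)\mp2(\xi_a+\xi_b)$ are independent, because $\dim\mathfrak t\ge2$ and $v,f$ are general. So the algebra contains every $E_{ab}$ with $a\neq b$, and $\g_\rho=\mathfrak{sl}(n,\C)$.

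For any complex structure the orbifold group acts holomorphically on $\widetilde X$. By uniqueness, the harmonic map is equivariant for this larger group. At the fixed point of $r_1$ we thus have $R\Phi R=-\Phi$. So $\Phi$ exchanges the two eigenspaces of $R$, one of which is a line, and it has rank at most two. Its kernel then has dimension at least two, and $\det(y-\Phi)$ vanishes to second order at the point $y=0$ of this fiber.
\end{proof}

\begin{thebibliography}{KNPS15}

\bibitem[Ban26]{Ban} I.~Banerjee. Monodromy action on character varieties for Lefschetz pencils. arXiv:2608.01700.

\bibitem[BS64]{BS} A.~Borel and J.-P.~Serre. Th\'eor\`emes de finitude en cohomologie galoisienne. \emph{Comment. Math. Helv.}, 39:111--164, 1964.

\bibitem[Cor88]{Cor} K.~Corlette. Flat $G$-bundles with canonical metrics. \emph{J. Differential Geom.}, 28:361--382, 1988.

\bibitem[Don87]{Don} S.~K.~Donaldson. Twisted harmonic maps and the self-duality equations. \emph{Proc. London Math. Soc.}, 55:127--131, 1987.

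\bibitem[DT06]{DT} N.~Dunfield and W.~Thurston. Finite covers of random 3-manifolds. \emph{Invent. Math.}, 166:457--521, 2006.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit. \emph{A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem[GKM00]{GKM} D.~Gallo, M.~Kapovich, and A.~Marden. The monodromy groups of Schwarzian equations on closed Riemann surfaces. \emph{Ann. of Math.}, 151:625--704, 2000.

\bibitem[GMN13]{GMN} D.~Gaiotto, G.~Moore, and A.~Neitzke. Wall-crossing, Hitchin systems, and the WKB approximation. \emph{Adv. Math.}, 234:239--403, 2013.

\bibitem[Gol84]{Gol84} W.~Goldman. The symplectic nature of fundamental groups of surfaces. \emph{Adv. Math.}, 54:200--225, 1984.

\bibitem[Gol86]{Gol86} W.~Goldman. Invariant functions on Lie groups and Hamiltonian flows of surface group representations. \emph{Invent. Math.}, 85:263--302, 1986.

\bibitem[Hit87]{Hit} N.~Hitchin. Stable bundles and integrable systems. \emph{Duke Math. J.}, 54:91--114, 1987.

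\bibitem[Kle74]{Kle} S.~Kleiman. The transversality of a general translate. \emph{Compositio Math.}, 28:287--297, 1974.

\bibitem[KNPS15]{KNPS} L.~Katzarkov, A.~Noll, P.~Pandit, and C.~Simpson. Harmonic maps to buildings and singular perturbation theory. \emph{Comm. Math. Phys.}, 336:853--903, 2015.

\bibitem[KPS03]{KPS} L.~Katzarkov, T.~Pantev, and C.~Simpson. Density of monodromy actions on non-abelian cohomology. \emph{Adv. Math.}, 179:155--204, 2003.

\bibitem[LL24]{LL} A.~Landesman and D.~Litt. Canonical representations of surface groups. \emph{Ann. of Math.}, 199:823--897, 2024.

\bibitem[Moc16]{Moc} T.~Mochizuki. Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces. \emph{J. Topol.}, 9:1021--1073, 2016.

\bibitem[Oni94]{Oni} A.~L.~Onishchik. \emph{Topology of transitive transformation groups}. Johann Ambrosius Barth, 1994.

\bibitem[PiX02]{PiX} D.~Pickrell and E.~Xia. Ergodicity of mapping class group actions on representation varieties, I. \emph{Comment. Math. Helv.}, 77:339--362, 2002.

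\bibitem[PrX02]{PrX} J.~Previte and E.~Xia. Topological dynamics on moduli spaces, II. \emph{Trans. Amer. Math. Soc.}, 354:2475--2494, 2002.

\bibitem[Sch19]{Sch} L.~Schaposnik. Advanced topics in gauge theory: mathematics and physics of Higgs bundles. arXiv:1907.09800.

\bibitem[Ste65]{Ste} R.~Steinberg. Regular elements of semisimple algebraic groups. \emph{Publ. Math. IH\'ES}, 25:49--80, 1965.

\bibitem[SY79]{SY} R.~Schoen and S.-T.~Yau. Compact group actions and the topology of manifolds with nonpositive curvature. \emph{Topology}, 18:361--380, 1979.

\bibitem[WW16]{WW} R.~Wentworth and M.~Wolf. Surface group representations to $\SL(2,\C)$ and Higgs bundles with smooth spectral data. \emph{Geom. Topol.}, 20:3019--3032, 2016.

\end{thebibliography}

\end{document}
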